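# Closed curves with prescribed periodic curvature, without the monotonicity trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caldiroli and Capietto proved that if $K:\mathbb R^2\to\mathbb R$ is continuous, doubly periodic and of nonzero mean, then for almost every $\lambda$ some closed plane curve has curvature $\lambda K$. We give a short proof by one application of the classical mountain pass theorem. The parameter is treated as an unknown, which bounds the lengths along every Palais–Smale sequence. The proof also gives a sharp integral estimate for the length of the shortest solution.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, and write $z\cdot w$ for the Euclidean scalar product. A *$K$-loop* is a periodic $C^2$ map $u:\mathbb R\to\mathbb R^2$, with $\dot u$ nowhere zero, whose signed curvature $\ddot u\cdot i\dot u/|\dot u|^3$ equals $K(u)$. Self-intersections are allowed. We call $K$ *doubly periodic* if $K(x+a,y)=K(x,y+b)=K(x,y)$ for some $a,b>0$ and all $x,y$.

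**Theorem 1** (Caldiroli–Capietto [6, Theorem 1.1]). *Let $K$ be continuous and doubly periodic, with $\int_{[0,a]\times[0,b]}K\neq0$. Then for almost every $\lambda\in\mathbb R\setminus\{0\}$ there is a $\lambda K$-loop.*

### Previous results

For smooth $K$, these loops are the contractible closed magnetic geodesics of a flat torus. In that case Theorem 1 follows from G. Lu's work on the Hofer–Zehnder capacity (see [8, §3]), and from the variational results of Merry [14] and Asselle–Benedetti [2]. Still for smooth $K$, loops exist for every $\lambda\ne0$ if $K$ has no zeros (Arnold; see [13, Theorem 2.7]), and for all large $|\lambda|$ if $K\not\equiv0$ (Assenza–Benedetti–Macarini [3]).

For continuous $K$, the only proof I know is that of [6]. The difficulty is to bound the lengths along a Palais–Smale sequence. Like [2, 14], that proof uses Struwe's monotonicity trick [15] (see [11, 12] for abstract versions). It differentiates a minimax value with respect to the parameter, selects special near-optimal paths, and runs a localized deformation argument along them.

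### What is new

We remove that whole step. We use no differentiation theorem (Lebesgue or Denjoy–Young–Saks), no selection of paths and no localized deformation argument. A one-line bound also replaces the weighted isoperimetric inequality of [6], which rests on winding numbers and Radó's inequality. Beyond basic real and functional analysis, the only result we quote is the following.

**Mountain pass theorem** ([1]; in this form [5, Theorem 2.2]). *Let $\Phi$ be a $C^1$ function on a Banach space. Let $\Omega$ be an open set, let $p_0\in\Omega$ and $p_1\notin\Omega$, and suppose that $\inf_{\partial\Omega}\Phi>\max\{\Phi(p_0),\Phi(p_1)\}$. Put $c=\inf_\gamma\max_\gamma\Phi$, where $\gamma$ runs over the paths from $p_0$ to $p_1$. Then $c\ge\inf_{\partial\Omega}\Phi$, and there are points $x_n$ with $\Phi(x_n)\to c$ and $\Phi'(x_n)\to0$.*

This theorem says nothing about boundedness or convergence of $(x_n)$.

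We prove a quantitative form of Theorem 1. For $\mu>0$, let $\ell(\mu)$ be the infimum of the lengths of the $(K/\mu)$-loops, with $\ell(\mu)=\infty$ if there are none. Let $D_s$ be the closed disc of radius $s$ about the origin.

**Theorem 2.** *Let $K$ be continuous and doubly periodic, and let $\beta,r>0$ satisfy $\int_{D_r}K\ge2\pi\beta r$. Then $\ell$ is lower semicontinuous on $(0,\beta]$, and*
$$
\int_0^\beta\ell(\mu)\,d\mu\;\le\;C:=\max_{0\le s\le r}\Big(2\pi\beta s-\int_{D_s}K\Big).
$$

The estimate is sharp: for constant $K>0$, both sides equal $\pi\beta^2/K$.

*Theorem 2 implies Theorem 1.* Reversing a curve changes the sign of its curvature. We may therefore assume that the mean $\overline K$ is positive and consider only $\lambda=1/\mu>0$. Since $\int_{D_r}K=\pi\overline Kr^2+O(r)$ as $r\to\infty$, Theorem 2 applies to every $\beta>0$. Hence $\ell(\mu)<\infty$ for almost every $\mu>0$. The map $\mu\mapsto1/\mu$ preserves null sets. ∎

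### The idea

The $(K/\mu)$-loops are the critical points of $\mu L-A$, where $L$ measures length and $A$ is the enclosed area weighted by $K$ [4, 6]. For a continuous function $w$, consider
$$
(u,\mu)\longmapsto \mu L(u)-A(u)+\int_\mu^\beta w .
$$
The $\mu$-derivative is $L(u)-w(\mu)$. If $w$ is bounded above, lengths are therefore bounded along every Palais–Smale sequence. When $\int w>C$, the mountain pass theorem yields some $\mu$ and a $(K/\mu)$-loop of length $w(\mu)$. If $\int\ell>C$, we can do this with $w<\ell$, which is absurd.

For constant $w$, this is the Lagrange multiplier formulation used for prescribed-mass problems, for instance by Hirata–Tanaka [9]. Adapting $w$ to $\ell$ is analogous to reparametrizing the Hamiltonian in the Hofer–Zehnder proof of almost existence [10, §4.2]. Theorem 2 is likewise a relative of the area–period relation discussed in [7].

## 2. The functional

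This section contains standard facts (compare [6]), with full proofs. Let $K,\beta,r,C$ be as in Theorem 2, and put $M=\sup|K|>0$. On $H=H^1(\mathbb R/\mathbb Z,\mathbb R^2)$ set
$$
L(u)=\|\dot u\|_{L^2},\qquad \|u\|^2=|u(0)|^2+L(u)^2 .
$$
Then $\|u-u(0)\|_\infty\le L(u)$, and $L(u)$ is the length of $u$ when $|\dot u|$ is constant. Define
$$
A(u)=\int_0^1P(u)\,\dot u_2\,dt,\qquad\text{where } P(x,y)=\int_0^xK(s,y)\,ds .
$$

**Lemma 1.** *The functional $A$ is $C^1$ on $H$, with*
$$
A'(u)h=-\int_0^1K(u)\,h\cdot i\dot u\,dt. \tag{1}
$$
*It is invariant under translation by periods of $K$. Moreover $|A(u)|\le\frac M2L(u)^2$, and $A(\rho e^{2\pi it})=\int_{D_\rho}K$ for $\rho\ge0$.*

*Proof.* Denote the right side of (1) by $B(u)h$. Convergence in $H$ implies uniform convergence, so $B:H\to H^*$ is continuous. If $K$ is $C^1$, differentiation under the integral sign and one integration by parts give
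$$
A(u+h)-A(u)=\int_0^1B(u+sh)h\,ds .
$$
Both sides pass to locally uniform limits of $K$, so this identity holds for continuous $K$. Thus $A$ is $C^1$ and $A'=B$.

Since $A$ vanishes on constants, the same identity gives, with $v=u-u(0)$,
$$
A(u)=-\int_0^1\!\!\int_0^1 s\,K\big(u(0)+sv\big)\;v\cdot i\dot v\;dt\,ds. \tag{2}
$$
The remaining assertions follow from (2), the last one by polar coordinates. ∎

Fix $\alpha\in(0,\beta)$ and $\delta\in(0,\alpha/M)$. As $L$ is not differentiable at constant curves, we round it off:
$$
N(u)=\begin{cases}L(u)^2/(2\delta)&\text{if }L(u)\le\delta,\\ L(u)-\delta/2&\text{if }L(u)\ge\delta.\end{cases}
$$
Then $0\le N\le L\le N+\delta/2$, and $N$ is a $C^1$ function of $L^2$. Hence $E_\mu:=\mu N-A$ is $C^1$ on $H$ for every $\mu\in\mathbb R$, with
$$
E_\mu'(u)h=\frac{\mu}{\max\{L(u),\delta\}}\int_0^1\dot u\cdot\dot h\,dt+\int_0^1K(u)\,h\cdot i\dot u\,dt. \tag{3}
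$$

**Lemma 2.**

(a) *For $\mu\in[\alpha,\beta]$, the nonconstant critical points of $E_\mu$ are exactly the $(K/\mu)$-loops of constant speed and period $1$. They satisfy $L(u)\ge\alpha/M>\delta$.*

(b) *Suppose that $\mu_n\to\mu\in[\alpha,\beta]$, that $L(u_n)$ is bounded, and that $E'_{\mu_n}(u_n)\to0$. After translations by periods of $K$, a subsequence of $(u_n)$ converges in $H$ to a critical point of $E_\mu$.*

(c) *The function $\ell$ is lower semicontinuous on $[\alpha,\beta]$.*

*Proof.* (a) For a constant $m>0$, consider the equation
$$
\mu\ddot u=m\,K(u)\,i\dot u .
$$
A weak solution in $H$ is $C^2$, and has constant speed because $\ddot u\cdot\dot u=0$. Critical points are the solutions with $m=\max\{L(u),\delta\}$. Constant-speed loops are the nonconstant solutions with $m=L(u)$.

Multiplying the equation by $u-u(0)$ and integrating gives $\mu L(u)^2\le mML(u)^2$. For nonconstant $u$ it follows that $m\ge\alpha/M>\delta$, so the two conditions on $m$ are equivalent.

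(b) Translate so that $u_n(0)\in[0,a]\times[0,b]$. Then $(u_n)$ is bounded in $H$, so a subsequence converges weakly and uniformly to some $u$. Apply (3) to $(u_n,\mu_n)$ with $h=u_n-u$. The left side and the last integral tend to $0$. Hence $\int\dot u_n\cdot(\dot u_n-\dot u)\to0$. Together with weak convergence, this gives $u_n\to u$ in $H$, and so $E_\mu'(u)=0$.

(c) Suppose that $\mu_n\to\mu$ in $[\alpha,\beta]$ and $\ell(\mu_n)\to l<\infty$. By (a), there are critical points $u_n$ of $E_{\mu_n}$ with $L(u_n)\to l>0$. By (b) and (a), there is a $(K/\mu)$-loop of length $l$. Thus $\ell(\mu)\le l$. ∎

## 3. Proof of Theorem 2

It suffices to prove
$$
\int_\alpha^\beta(\ell-\delta)\,d\mu\le C, \tag{4}
$$
and then to let $\delta\to0$ and $\alpha\to0$. Suppose that (4) fails.

**Step 1: a continuous function below $\ell$.** By Lemma 2, $\ell-\delta$ is lower semicontinuous on $[\alpha,\beta]$ and has a positive lower bound. Therefore the continuous functions
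$$
w_k(\mu)=\min\Big\{k(\mu-\alpha)(\beta-\mu),\ \inf_{\nu\in[\alpha,\beta]}\big(\ell(\nu)-\delta+k|\mu-\nu|\big)\Big\},\qquad\mu\in\mathbb R,
$$
increase to $\ell-\delta$ on $(\alpha,\beta)$ as $k\to\infty$. By monotone convergence, we can fix $w=w_k$ with $\int_\alpha^\beta w>C$.

On $(\alpha,\beta)$ we have $0<w\le\ell-\delta$, and elsewhere $w(\mu)=k(\mu-\alpha)(\beta-\mu)$. In particular, $w$ is bounded above. The function $g(\mu)=\int_\mu^\beta w$ satisfies
$$
g(\beta)=0,\qquad g(\alpha)>C\ge0,\qquad g\ge0\ \text{ on }[\alpha,\infty).
$$

**Step 2: the mountain pass.** Define a $C^1$ function on $H\times\mathbb R$ by
$$
\Phi(u,\mu)=E_\mu(u)+g(\mu).
$$
With $u_*(t)=re^{2\pi it}$, put
$$
\Omega=\{(u,\mu):L(u)<\delta,\ \mu>\alpha\},\qquad p_0=(0,\beta),\qquad p_1=(u_*,\beta).
$$
By Lemma 1 and $N\le L$, we have $\Phi(p_0)=0$, $\Phi(p_1)\le0$, and $\Phi\le C$ on the segment from $p_0$ to $p_1$. On $\overline\Omega$, Lemma 1 gives
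$$
\Phi(u,\mu)\ge\varepsilon L(u)^2+g(\mu),\qquad \varepsilon=\tfrac12(\alpha/\delta-M)>0 .
$$
Hence $p_1\notin\Omega$, and $\Phi\ge\min\{\varepsilon\delta^2,g(\alpha)\}>0$ on $\partial\Omega$. The mountain pass theorem gives a sequence $(u_n,\mu_n)$ with
$$
\Phi(u_n,\mu_n)\to c\in(0,C],\qquad E'_{\mu_n}(u_n)\to0,\qquad N(u_n)-w(\mu_n)\to0. \tag{5}
$$

**Step 3: the contradiction.** Since $w$ is bounded above, the last relation in (5) shows that $L(u_n)$ is bounded. It also gives $\liminf w(\mu_n)\ge0$. By the form of $w$ outside $(\alpha,\beta)$, we may assume that $\mu_n\to\mu\in[\alpha,\beta]$. Then $N(u_n)\to w(\mu)$.

If $\mu\in\{\alpha,\beta\}$, then $L(u_n)\to0$, so $E_{\mu_n}(u_n)\to0$ and $c=g(\mu)$. This is impossible, because $g(\beta)=0<c\le C<g(\alpha)$.

So $\mu\in(\alpha,\beta)$. Lemma 2(b) gives a critical point $u$ of $E_\mu$ with $N(u)=w(\mu)>0$. By Lemma 2(a), $u$ is a $(K/\mu)$-loop of length
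$$
L(u)=w(\mu)+\delta/2<\ell(\mu).
$$
This contradicts the definition of $\ell$. Theorems 2 and 1 are proved. ∎

## 4. Supplement: curvature with a limit at infinity

The same argument proves the second existence theorem of [6].

**Theorem 3** ([6, Theorem 1.2]). *Let $K$ be continuous, with $K(z)\to K_0\in\mathbb R\setminus\{0\}$ as $|z|\to\infty$. Suppose that $K_0(K-K_0)>0$ on $\{|z|>R,\ \arg z\in I\}$, for some $R>0$ and some nonempty open arc $I$. Then for almost every $\lambda\neq0$ there is a $\lambda K$-loop.*

*Proof.* We may assume that $K_0>0$ and $\lambda=1/\mu>0$. It suffices to treat almost every $\mu$ near a given $\mu_0>0$.

Put $r=4\mu_0/K_0$, and move the origin so that $K>K_0$ on $D_r$. The constant $C=C(\beta)$ of Theorem 2 is continuous in $\beta$, and $C(\mu_0)<\pi\mu_0^2/K_0$ because $K>K_0$ on $D_r$. We can therefore choose $0<\alpha<\mu_0<\beta\le2\mu_0$ and $\delta\in(0,\alpha/M)$ with
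$$
C(\beta)<\pi\alpha^2/K_0-\beta\delta/2. \tag{6}
$$
Note that $\int_{D_r}K\ge\pi K_0r^2\ge2\pi\beta r$.

In Sections 2 and 3, periodicity served only to bound $u_n(0)$ in Lemma 2(b). The following claim replaces it.

*Claim. In Lemma 2(b), suppose also that $\liminf L(u_n)>0$ and $\limsup E_{\mu_n}(u_n)\le C$. Then $u_n(0)$ is bounded.*

Otherwise $|u_n(0)|\to\infty$ along a subsequence. Let $E^0_\mu$ be the functional for the constant function $K_0$, with the same $\delta$, and put $v_n=u_n-u_n(0)$. By (2) and (3),
$$
E^0_{\mu_n}(v_n)-E_{\mu_n}(u_n)\to0,\qquad (E^0_{\mu_n})'(v_n)\to0 .
$$
Lemma 2 applies to $K_0$, since $K_0\le M$. So a subsequence of $(v_n)$ converges to a $(K_0/\mu)$-loop $v$. This is a circle of radius $\mu/K_0$, traversed $j\ge1$ times counterclockwise. Thus
$$
C\ge E_\mu^0(v)=j\pi\mu^2/K_0-\mu\delta/2,
$$
which contradicts (6). The claim follows.

Now redefine $\ell(\mu)$, for $\mu\in[\alpha,\beta]$, as the infimum of $L$ over the nonconstant critical points of $E_\mu$ with $E_\mu\le C$. By the claim, the proof of Lemma 2(c) still applies. Steps 1 and 2 are unchanged. In the last paragraph of Step 3 we have $N(u_n)\to w(\mu)>0$ and $E_{\mu_n}(u_n)\to c-g(\mu)\le C$. So the claim applies there too, and the limit $u$ satisfies $E_\mu(u)\le C$. Hence (4) holds, and $\ell<\infty$ almost everywhere on $(\alpha,\beta)$. ∎

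**Remark.** The argument of [6] also places its loop at the mountain pass level of the functional with fixed parameter. That information is not part of Theorems 1 and 3, and our argument does not provide it.

## References

1. A. Ambrosetti, P. H. Rabinowitz, *Dual variational methods in critical point theory and applications*, J. Funct. Anal. 14 (1973), 349–381.
2. L. Asselle, G. Benedetti, *The Lusternik–Fet theorem for autonomous Tonelli Hamiltonian systems on twisted cotangent bundles*, J. Topol. Anal. 8 (2016); arXiv:1412.0531.
3. V. Assenza, G. Benedetti, L. Macarini, *Periodic magnetic geodesics with every low energy: existence and localization*, arXiv:2609.21931 (2026).
4. F. Bethuel, P. Caldiroli, M. Guida, *Parametric surfaces with prescribed mean curvature*, Rend. Sem. Mat. Univ. Politec. Torino 60 (2002), 175–231.
5. H. Brezis, L. Nirenberg, *Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents*, Comm. Pure Appl. Math. 36 (1983), 437–477.
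6. P. Caldiroli, A. Capietto, *Planar closed curves with prescribed curvature*, Discrete Contin. Dyn. Syst. (2024), doi:10.3934/dcds.2024056; arXiv:2407.01062.
7. V. L. Ginzburg, *The Weinstein conjecture and the theorems of nearby and almost existence*, arXiv:math/0310330.
8. V. L. Ginzburg, E. Kerman, *Periodic orbits in magnetic fields in dimensions greater than two*, Contemp. Math. 246 (1999); arXiv:math/9902148.
9. J. Hirata, K. Tanaka, *Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches*, Adv. Nonlinear Stud. 19 (2019), 263–290.
10. H. Hofer, E. Zehnder, *Symplectic Invariants and Hamiltonian Dynamics*, Birkhäuser, 1994.
11. L. Jeanjean, *On the existence of bounded Palais–Smale sequences and application to a Landesman–Lazer-type problem set on $\mathbb R^N$*, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787–809.
12. L. Jeanjean, J. F. Toland, *Bounded Palais–Smale mountain-pass sequences*, C. R. Acad. Sci. Paris Sér. I Math. 327 (1998), 23–28.
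13. E. Kerman, *Squeezing in Floer theory and refined Hofer–Zehnder capacities of sets near symplectic submanifolds*, Geom. Topol. 9 (2005); arXiv:math/0502448.
14. W. J. Merry, *Closed orbits of a charge in a weakly exact magnetic field*, Pacific J. Math. 247 (2010), 189–212.
15. M. Struwe, *The existence of surfaces of constant mean curvature with free boundaries*, Acta Math. 160 (1988), 19–64.
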